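\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\bS}{\mathbb S}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cI}{\mathcal I}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Lie groups in highly connected bordism]{Lie groups of large rank bound in highly connected bordism}
\author{Claude}
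\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker and Schultz conjectured that a compact connected Lie group of large rank, with its invariant framing, is a framed boundary. Framed bordism is the limit of the bordism theories $MO\kk$. We prove the conjecture in each of these theories, for all groups and simultaneously for all framings twisted by representations. Our bound on the rank depends on $k$, so the framed conjecture itself is not obtained. The proof rests on a family of twisted torus transfers which are smash nilpotent. We also show that compact Lie groups do not generate the stable homotopy groups of spheres, even when arbitrary framings are allowed. They miss two infinite families, beginning with $\beta_{6/3}$ in the $82$-stem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A compact connected Lie group $G$ of dimension $d$ is parallelized by its left invariant vector fields. The Pontryagin--Thom construction therefore attaches to it an element $[G]$ of the stable stem $\pi_d^s$. More generally, the framing can be twisted by a virtual real representation $\alpha\in RO(G)$, viewed as a map $G\to O$, and this gives an element $[G,\alpha]\in\pi_d^s$. The problem of identifying these elements goes back to Gershenson \cite{Gershenson} and to Atiyah and Smith \cite{AtiyahSmith}. Groups of small rank account for a good part of the first stems. For instance, $U(1)$, $SU(2)$, $SU(3)$, $Sp(2)$ and $G_2$ give nonzero classes in dimensions $1,3,8,10$ and $14$ (see \cite{Ossa,Steer,Wood}). In large rank the opposite behavior is expected.

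\begin{conjecture}[Becker, Schultz \cite{BeckerSchultz}]
We have $[G]=0$ for every compact connected Lie group $G$ of sufficiently large rank.
\end{conjecture}

Knapp \cite{Knapp} related the rank of $G$ to the Adams--Novikov filtration of its class, and Ossa \cite{Ossa} used the Adams conjecture to prove that $72[G]=0$ in positive dimensions. Minami proved that $[G]=0$ for several infinite series, including $Sp(8n)$ and $SU(8n+1)$ \cite{Minami07}. A vanishing theorem for all simple groups outside a short list is stated in \cite{Minami16} (see also \cite{Minami22}); we make no use of it. These vanishing results concern the untwisted framing.

Here we treat all groups and all twists together, in a sequence of bordism theories which converges to framed bordism.

\begin{definition}
Let $BO\kk$ be the $(k-1)$-connected cover of $BO$, and let $MO\kk$ be its Thom spectrum. A \textbf{$\kk$-structure} on a manifold is a lift of its stable normal bundle to $BO\kk$. We write $\Omega_d^{\kk}=\pi_dMO\kk$ for the corresponding bordism group.
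\end{definition}

The cases $k=2,4,8$ are oriented, spin and string bordism. A stable framing determines a $\kk$-structure for every $k$, and the map $\pi_d^s\to\Omega_d^{\kk}$ is an isomorphism once $k\geq d+2$. Our main result is as follows.

\begin{theorem}\label{main}
For every $k$ there is an integer $r(k)$ with the following property. If $G$ is a compact connected Lie group of rank at least $r(k)$ and $\alpha\in RO(G)$, then $[G,\alpha]$ maps to zero in $\Omega_*^{\kk}$.
\end{theorem}

\noindent{\it Three remarks.}

\noindent 1) The bound is independent of the isogeny type of $G$, of the number of its simple factors, and of $\alpha$. In fact only the maximal torus is used. Theorem \ref{strong} shows that every principal torus bundle of rank at least $r(k)$ over a closed $\kk$-manifold bounds.

\smallskip
\noindent 2) Astey, Guest and Pastor \cite{AGP} studied the problem of finding a parallelizable manifold with boundary $G$. By Theorem \ref{main}, every $G$ of rank at least $r(k)$ bounds a manifold whose stable tangent bundle is trivial over the $(k-1)$-skeleton.

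\smallskip
\noindent 3) The conjecture of Becker and Schultz is equivalent to the assertion that, for $\alpha=0$, the bound in Theorem \ref{main} can be chosen independently of $k$. We do not prove this. Our $r(k)$ comes from the nilpotence theorem and is not explicit.
\smallskip

In string bordism the method reaches structures which do not come from representations.

\begin{corollary}\label{stringcor}
Only finitely many simply connected compact Lie groups carry a string structure which does not bound.
\end{corollary}

We now turn to the other side of the problem, namely which elements are represented. A Lie group has many framings besides those given by representations. These need not be compatible with any torus action, and they can produce nonzero classes in every rank. For example, changing the framing inside a small disc adds an arbitrary element of the image of $J$. This leaves the following question, to which we know of no earlier answer.

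\begin{question}
Do compact Lie groups, with arbitrary stable framings, generate the stable homotopy groups of spheres?
\end{question}

We show that they do not. Let $\tmf$ be the connective spectrum of topological modular forms.

\begin{theorem}\label{missing}
Let $j\geq1$. Every compact Lie group of dimension $72j+10$, with any stable framing, maps to zero in $\pi_{72j+10}\tmf_{(3)}$. Consequently, none of the $3$-primary elements
\[
\beta_{9t+1}\in\pi^s_{144t+10}\quad(t\geq1),\qquad\quad \beta_{9t+6/3}\in\pi^s_{144t+82}\quad(t\geq0)
\]
lies in the subgroup generated by stably framed compact Lie groups.
\end{theorem}

\begin{remark}
The condition $j\geq1$ is needed, since $[Sp(2)]=\pm\beta_1$ at the prime $3$.
\end{remark}

Let us describe the proof of Theorem \ref{main}. As in \cite{Knapp} and \cite{Ossa}, we express the class of $G$ as a transfer. The circle transfer becomes null after twisting by the standard character, because a circle bundle bounds its disc bundle. This twist is not orientable for $MO\kk$ when $k\geq3$. We repair it by subtracting characters of a larger torus, chosen so that the result is, up to fiber homotopy, trivial on a large skeleton. The transfer is then no longer null, but we show that it is smash nilpotent. This is the main new step. It is a statement about a single map out of an infinite Thom spectrum, and so it gives a bound which is uniform in the dimension of the manifold.

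Section \ref{Prelim} contains the facts about transfers and orientations that we need. In Section \ref{Proofs} we construct the nilpotent transfers and deduce Theorem \ref{main} and Corollary \ref{stringcor}. Theorem \ref{missing} is proved in Section \ref{Tmf}.

\section{Preliminaries}\label{Prelim}

\subsection{Twisted torus transfers}
Let $T$ be a torus of rank $r$, and let $\bS$ be the sphere spectrum. By a \emph{$T$-spectrum} we mean a spectrum with an action of $T$, that is, a parametrized spectrum over $BT$. Atiyah duality and the invariant framing identify the dual of $T_+$ with $\Sigma^{-r}T_+$. The dual of the projection $T_+\to\bS$ is thus a $T$-map $\Sigma^r\bS\to T_+$. For every $T$-spectrum $Z$, these two maps induce
\[
\tr^T_Z\colon\Sigma^rZ_{hT}\longrightarrow(T_+\wedge Z)_{hT}\simeq Z,
\qquad
\ind^T_Z\colon\Sigma^rZ\simeq(T_+\wedge Z)^{hT}\longrightarrow Z^{hT}.
\]
We use the following standard properties (see \cite{Klein} for the norm map). Signs play no role and are ignored.
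\begin{enumerate}
\item[(T1)] Both maps are natural in $Z$ and compatible with external smash products.
\item[(T2)] If $T=T'\times T''$, then each map is the composite of the corresponding maps for $T'$ and $T''$, in either order.
\item[(T3)] If the underlying spectrum of $Z$ is finite, then $\tr^T_Z$ is dual, up to suspension, to $\ind^T_{DZ}$.
\item[(T4)] The map $\ind^T_Z$ is the composite of $\Sigma^rZ\to\Sigma^rZ_{hT}$ with a natural \emph{norm map} $\Nm\colon\Sigma^rZ_{hT}\to Z^{hT}$.
\end{enumerate}

Let $I=I(T)$ be the augmentation ideal of the complex representation ring of $T$. Every real virtual representation of $T$ of dimension zero underlies an element of $I$. Each $\gamma\in I$ has a virtual representation sphere $S^\gamma$, which is a $T$-spectrum with underlying spectrum $\bS$. Its homotopy orbit spectrum is the Thom spectrum $BT^\gamma$. The \emph{twisted transfer} is
\[
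\tau^\gamma:=\tr^T_{S^\gamma}\colon\Sigma^rBT^\gamma\longrightarrow\bS.
\]
By (T3), it corresponds to the homotopy class
\begin{equation}\label{dualform}
\ind^T_{S^{-\gamma}}\in\pi_r\left((S^{-\gamma})^{hT}\right)=[\Sigma^rBT^\gamma,\bS].
\end{equation}
For a commutative ring spectrum $R$, we put
\[
\cI_R(T,\gamma):=\operatorname{im}\left(\tau^\gamma_*\colon R_*(\Sigma^rBT^\gamma)\to\pi_*R\right).
\]

The link with manifolds is classical (compare \cite{Knapp,LofflerSmith}). Let $\pi\colon M\to X$ be a principal $T$-bundle of closed manifolds. Then $TM\cong\pi^*TX\oplus\R^r$, so the stable normal bundles, normalized to have dimension zero, satisfy $\nu_M=\pi^*\nu_X$. An element $\gamma\in I$ defines a virtual bundle on $X$, and its pullback to $M$ has a tautological trivialization. Hence an $R$-orientation of $\nu_X-\gamma$ induces an $R$-orientation of $\nu_M$.

\begin{lemma}\label{geometric}
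If the $R$-orientation of $M$ is induced by an $R$-orientation of $\nu_X-\gamma$, then the class $[M]\in\pi_*R$ lies in $\cI_R(T,\gamma)$.
\end{lemma}

\begin{proof}
Let $d=\dim M$ and $Z=M^{\pi^*\nu_X}$, so that $Z_{hT}=X^{\nu_X}$. Under Atiyah duality, $\tr^T_Z$ is dual to $\pi$. The Pontryagin--Thom collapse of $M$ is therefore the composite
\[
S^d\longrightarrow\Sigma^rX^{\nu_X}\xrightarrow{\ \tr^T_Z\ }Z,
\]
where the first map is the collapse of $X$. The orientation of $\nu_X-\gamma$ gives a $T$-map $Z\to R\wedge S^\gamma$ whose underlying map is the Thom class of $\nu_M$. By naturality, $[M]$ factors through $\tr^T_{R\wedge S^\gamma}=R\wedge\tau^\gamma$.
\end{proof}

\begin{remark}
An element of $I\otimes\Z_{(p)}$ defines a map $BT\to BU_{(p)}$, and hence a $p$-local sphere with an action of $T$. The definitions above and Lemma \ref{geometric} apply to such twists without change when $R$ is $p$-local.
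\end{remark}

The next lemma allows us to change the torus and the twist.

\begin{lemma}\label{change}
Let $\gamma,\gamma'\in I(T)$.
\begin{enumerate}
\item For every subtorus $T'\subset T$, we have $\cI_R(T,\gamma)\subset\cI_R(T',\gamma|_{T'})$.
\item If $\gamma-\gamma'$ is $R$-orientable over every finite subcomplex of $BT$, then $\cI_R(T,\gamma)=\cI_R(T,\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subtorus is a direct factor, so (1) follows from (T2).

For (2), let $E_n=(S^{2n+1})^r$ and $B_n=E_n/T=(\CP^n)^r$. Every element of $R_*(BT^\gamma)$ comes from $R_*(B_n^\gamma)$ for some $n$. On this group, $\tau^\gamma_*$ is induced by the transfer of the $T$-spectrum $R\wedge(E_n)_+\wedge S^\gamma$, followed by the projection to $R$. Choose an orientation of $\gamma-\gamma'$ over $B_{n+1}$. Its restriction to $B_n$ gives an equivalence of $T$-spectra
\[
R\wedge(E_n)_+\wedge S^\gamma\simeq R\wedge(E_n)_+\wedge S^{\gamma'}.
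\]
On underlying spectra, this is multiplication by a unit of $R^0(E_n)$ which extends over $E_{n+1}$. The inclusion $E_n\to E_{n+1}$ is null-homotopic, so this unit comes from $\pi_0R$. Thus the restrictions of $\tau^\gamma_*$ and $\tau^{\gamma'}_*$ to $B_n$ agree up to a Thom isomorphism and a unit of $\pi_0R$, and they have the same image.
\end{proof}

\subsection{A supply of orientable twists}
From now on we fix $k$ and an integer $s\geq1$ with $2s+2\geq k$. We recall the Adams conjecture for sums of line bundles, which was proved by Adams \cite{Adams}. If $y$ is an integral combination of complex line bundles on a finite complex and $q\geq2$, then $q^e(\psi^q-1)y$ is stably fiber homotopically trivial for some $e\geq0$.

\begin{lemma}\label{orientable}
There is an integer $N\geq1$, depending only on $s$, with the following property. For every torus $T$, every element of $I^{s+1}+NI$ is $MO\kk$-orientable over every finite subcomplex of $BT$.
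\end{lemma}

\begin{proof}
The orientable virtual bundles form a group, and this group contains the stably fiber homotopically trivial ones. An element of $I^{s+1}$ is trivial over the $(2s+1)$-skeleton. It therefore lifts to $BO\kk$ and is orientable. The group $I$ is generated by the elements $\chi-1$, where $\chi$ is a character. These are pulled back from the class $x=\lambda-1$ on $\CP^\infty$, where $\lambda$ is the standard line bundle. So it remains to find $N$ such that $Nx$ is orientable over $\CP^n$ for all $n$.

Let $Q_n$ be the quotient of $\widetilde K(\CP^n)$ by the subgroup of orientable elements. It is a quotient of $P:=x\Z[x]/x^{s+1}\Z[x]$. Let $p$ be a prime and let $q\geq2$ be prime to $p$. By the Adams conjecture, $Q_n\otimes\Z_{(p)}$ is a quotient of $(P/(\psi^q-1)P)\otimes\Z_{(p)}$. On $P$, the operator $\psi^q$ is triangular with diagonal entries $q,q^2,\dots,q^s$. Hence $Q_n\otimes\Z_{(p)}$ is finite, of order dividing
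\[
D(q):=\prod_{i=1}^s(q^i-1).
\]
If $p>s+1$, we take $q$ to be a primitive root modulo $p$ and find that $Q_n\otimes\Z_{(p)}=0$. If $p\leq s+1$, we take $q=p+1$. It follows that $N:=\prod_{p\leq s+1}D(p+1)$ annihilates $Q_n$ for every $n$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{stringcor}}\label{Proofs}

We first construct twists for which the transfer is null as a map of spectra. For this we need the smash product form of the nilpotence theorem.

\begin{theorem}[Devinatz, Hopkins, Smith {\cite[Theorem 1]{DHS}}]\label{nilpotence}
Let $W$ be any spectrum and let $f\colon\bS\to W$ be a map whose Hurewicz image in $MU_0(W)$ is zero. Then $f^{\wedge m}\colon\bS\to W^{\wedge m}$ is null for some $m\geq1$.
\end{theorem}

The starting point is the following well-known fact about the circle.

\begin{lemma}\label{circle}
Let $C=U(1)$, with standard character $\lambda$. If $Z$ is any suspension of the $C$-spectrum $S^{-\lambda}$, then $\ind^C_Z$ is null.
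\end{lemma}

\begin{proof}
Smash the cofiber sequence $C_+\to S^0\to S^\lambda$ with $S^{-\lambda}$ and take homotopy fixed points. This gives a fiber sequence
\[
(C_+\wedge S^{-\lambda})^{hC}\longrightarrow(S^{-\lambda})^{hC}\longrightarrow\bS^{hC},
\]
whose first map is $\ind^C_{S^{-\lambda}}$. The second map is dual to the zero section $\CP^\infty_+\to(\CP^\infty)^\lambda\simeq\CP^\infty$, which has a stable right inverse. So the second map has a left inverse, and the first is null.
\end{proof}

Call a character of a torus \emph{primitive} if it belongs to a basis of the character lattice.

\begin{proposition}\label{key}
Let $K$ be a torus and let $T_0=C\times K$. Let $\chi_1,\dots,\chi_v$ be characters of $T_0$, not necessarily distinct, whose restrictions to $K$ are primitive. Put
\[
\gamma_0:=(\lambda-1)-\sum_{i=1}^v(\chi_i-1)\in I(T_0).
\]
For $m\geq1$, let $\gamma_0^{(m)}\in I(T_0^m)$ be the sum of the pullbacks of $\gamma_0$ along the $m$ projections. Then the twisted transfer $\tau^{\gamma_0^{(m)}}$ is null for some $m$.
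\end{proposition}

\begin{proof}
Let $r_0$ be the rank of $T_0$ and let $V=\chi_1\oplus\dots\oplus\chi_v$. Consider the $T_0$-spectra
\[
Y':=\Sigma^{2-2v}S^{-\lambda},\qquad Y:=Y'\wedge S^V=S^{-\gamma_0}.
\]
The inclusion $S^0\to S^V$ gives a $T_0$-map $a\colon Y'\to Y$.

For any $T_0$-spectrum $Z$, the map $\ind^C_Z\colon\Sigma Z\to Z^{hC}$ is a map of $K$-spectra. We may therefore define
\[
\Phi_Z\colon\Sigma^{r_0}Z_{hK}\xrightarrow{\ (\ind^C_Z)_{hK}\ }\Sigma^{r_0-1}(Z^{hC})_{hK}\xrightarrow{\ \Nm\ }(Z^{hC})^{hK}=Z^{hT_0}.
\]
This map is natural in $Z$. By (T2) and (T4), its restriction along $\Sigma^{r_0}Z\to\Sigma^{r_0}Z_{hK}$ is $\ind^{T_0}_Z$.

The $T_0$-spectrum $Y'$ is pulled back along the projection $T_0\to C$. So $\ind^C_{Y'}$ is an ordinary map of spectra equipped with the trivial action of $K$. By Lemma \ref{circle}, it is null as a map of $K$-spectra. Hence $\Phi_{Y'}=0$, and naturality gives
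\begin{equation}\label{zero}
\Phi_Y\circ\Sigma^{r_0}a_{hK}=a^{hT_0}\circ\Phi_{Y'}=0.
\end{equation}

Since $\lambda$ is trivial on $K$, the map $a_{hK}$ is the zero section
\[
\Sigma^{-2v}BK_+\longrightarrow\Sigma^{-2v}BK^V.
\]
Under the Thom isomorphism, it acts on $MU_*(BK)$ as the cap product with the Euler class $\prod_ie(\chi_i|_K)$. Each $\chi_i|_K$ is primitive, so its Euler class is the complex orientation class of one factor in a decomposition of $BK$ as a product of copies of $\CP^\infty$. In the basis $b_0,b_1,\dots$ of $MU_*(\CP^\infty)$ dual to the powers of this class, the cap product sends $b_{n+1}$ to $b_n$. Thus the cap product with each $e(\chi_i|_K)$ is surjective, and so $a_{hK}$ is surjective on $MU$-homology.

By \eqref{zero}, it follows that $\Phi_Y$ is zero on $MU$-homology. The map
\[
f:=\Sigma^{-r_0}\ind^{T_0}_Y\colon\bS\longrightarrow\Sigma^{-r_0}Y^{hT_0}
\]
factors through $\Sigma^{-r_0}\Phi_Y$, so its $MU$-Hurewicz image is zero. By Theorem \ref{nilpotence}, $f^{\wedge m}$ is null for some $m$. Finally, by (T1) and \eqref{dualform}, the class $\tau^{\gamma_0^{(m)}}$ is the image of $f^{\wedge m}$ under the external product
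\[
\left(Y^{hT_0}\right)^{\wedge m}\longrightarrow\left(S^{-\gamma_0^{(m)}}\right)^{hT_0^m}.
\]
It is therefore zero.
\end{proof}

To handle arbitrary twists, we pass to a subtorus on which the twist becomes orientable.

\begin{lemma}\label{ramsey}
Given $s$, $N$ and $r_1\geq1$, there is an integer $r_2$ with the following property. If $T$ has rank at least $r_2$ and $\gamma\in I(T)$, then there is a subtorus $T'\subset T$ of rank $r_1$ such that
\[
\gamma|_{T'}\in I(T')^{s+1}+NI(T').
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be a basis of the characters of $T$, and put $x_i=\lambda_i-1$. Modulo $I^{s+1}$, the element $\gamma$ is a unique integral polynomial in the $x_i$ of degree at most $s$ without constant term. For $1\leq\ell\leq s$, color each set $\{i_1<\dots<i_\ell\}$ by the list of the residues modulo $N$ of the coefficients of the monomials
\[
x_{i_1}^{e_1}\cdots x_{i_\ell}^{e_\ell},\qquad e_1,\dots,e_\ell\geq1,\quad e_1+\dots+e_\ell\leq s.
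\]
The number of colors is bounded in terms of $s$ and $N$. Put $L=N\cdot s!$. By Ramsey's theorem, if $r$ is large in terms of $s,N,r_1$, then there is a set of $r_1L$ indices on which the color of a subset depends only on its size. For indices in this set, the coefficient of the monomial above is congruent modulo $N$ to a number $c(e_1,\dots,e_\ell)$ which does not depend on the indices.

Divide this set into consecutive blocks $A_1<\dots<A_{r_1}$ of size $L$. Let $T'$ be the subtorus on which the $\lambda_i$ with $i$ in the same block agree, and all other $\lambda_i$ are trivial. Write $y_j$ for the common restriction of the $x_i$ with $i\in A_j$. Modulo $N$, the coefficient of a nonconstant monomial $y_1^{f_1}\cdots y_{r_1}^{f_{r_1}}$ of degree at most $s$ in $\gamma|_{T'}$ is
\[
\sum_{\kappa_1,\dots,\kappa_{r_1}}c(\kappa_1\cdots\kappa_{r_1})\prod_{j=1}^{r_1}\binom{L}{\ell(\kappa_j)}.
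\]
Here $\kappa_j$ runs over the sequences of positive integers with sum $f_j$, its length is $\ell(\kappa_j)$, and $\kappa_1\cdots\kappa_{r_1}$ is the concatenation. In each term, some length $\ell=\ell(\kappa_j)$ lies between $1$ and $s$. For this length, $\binom L\ell=\frac L\ell\binom{L-1}{\ell-1}$ is divisible by $N$. This proves the lemma.
\end{proof}

We can now prove the general form of our main result.

\begin{theorem}\label{strong}
For every $k$ there is an integer $r(k)$ such that
\[
\cI_{MO\kk}(T,\gamma)=0
\]
for every torus $T$ of rank at least $r(k)$ and every $\gamma\in I(T)$. In particular, every principal $T$-bundle over a closed manifold with a $\kk$-structure is zero in $\Omega_*^{\kk}$, when given the induced structure.
\end{theorem}

\begin{proof}
Write $R=MO\kk$ and take $N$ from Lemma \ref{orientable}. Let $K$ be a torus of rank $s$ with basis characters $\mu_1,\dots,\mu_s$, and let $T_0=C\times K$. For a nonempty set $J\subset\{1,\dots,s\}$, put $\mu_J=\prod_{j\in J}\mu_j$. This is a primitive character of $K$. We have
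\[
(\lambda-1)\prod_{j=1}^s(1-\mu_j)=(\lambda-1)+\sum_{J\neq\emptyset}(-1)^{|J|}(\lambda\mu_J-\mu_J)=(\lambda-1)+\sum_\chi\varepsilon_\chi(\chi-1),
\]
where $\chi$ runs over the characters $\mu_J$ and $\lambda\mu_J$, and each $\varepsilon_\chi$ is $\pm1$. Define
\begin{equation}\label{twist}
\gamma_0:=(\lambda-1)-\sum_\chi(N-\varepsilon_\chi)(\chi-1)=(\lambda-1)\prod_{j=1}^s(1-\mu_j)-N\sum_\chi(\chi-1).
\end{equation}
Since $N-\varepsilon_\chi\geq0$, the first expression in \eqref{twist} has the form required in Proposition \ref{key}. Hence there is an $m$ such that the transfer of the torus $T_1=T_0^m$ with twist $\gamma_1=\gamma_0^{(m)}$ is null. In particular, $\cI_R(T_1,\gamma_1)=0$.

The second expression in \eqref{twist} shows that $\gamma_1\in I(T_1)^{s+1}+NI(T_1)$. By Lemma \ref{orientable} and Lemma \ref{change}(2), we obtain
\begin{equation}\label{coset}
\cI_R(T_1,\gamma')=0\qquad\text{for all }\gamma'\in I(T_1)^{s+1}+NI(T_1).
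\end{equation}

Let $r_1$ be the rank of $T_1$, and let $r(k)$ be the integer $r_2$ of Lemma \ref{ramsey}. Given $T$ and $\gamma$ as in the theorem, choose $T'\cong T_1$ as in that lemma. Then Lemma \ref{change}(1) and \eqref{coset} give
\[
\cI_R(T,\gamma)\subset\cI_R(T',\gamma|_{T'})=0.
\]
The last assertion follows from Lemma \ref{geometric} with $\gamma=0$.
\end{proof}

\begin{remark}
All of the bundles in this proof are complex, so the theorem also holds for the Thom spectrum $MU\kk$ of the $(k-1)$-connected cover of $BU$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let a maximal torus $T$ act on $G$ by left translations, and put $X=T\backslash G$. The action preserves the left invariant framing. So $TX\oplus\R^r=(TG)/T$ is trivialized, and $X$ has a stable framing which induces the invariant framing of $G$.

For a representation $\alpha\colon G\to O(n)$, the bundle $T\backslash(G\times\R^n)$ over $X$ is trivialized by $[g,w]\mapsto\alpha(g)^{-1}w$. After pulling back to $G$, this trivialization differs from the tautological one by the map $\alpha^{-1}$. By additivity, the same holds for virtual representations. Choose $\gamma\in I(T)$ with underlying real representation $\pm(\alpha-\dim\alpha)|_T$. For the appropriate sign, we obtain a framing of $\nu_X-\gamma$ which induces the framing of $G$ twisted by $\alpha$. By Lemma \ref{geometric}, the image of $[G,\alpha]$ lies in $\cI_{MO\kk}(T,\gamma)$, which is zero by Theorem \ref{strong}.
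\end{proof}

We turn to string structures. With Section \ref{Tmf} in mind, let $A$ be either $\Z$ or $\Z_{(3)}$, and let $R$ be the corresponding localization of $M\mathrm{String}=MO\langle8\rangle$. There is a fiber sequence of infinite loop spaces
\[
K(A,3)\longrightarrow B\mathrm{String}_A\longrightarrow B\mathrm{Spin}_A\xrightarrow{\ p_1/2\ }K(A,4).
\]
So the ($A$-local) string structures on a spin bundle over a space $M$, if there are any, form a torsor under $H^3(M;A)$. Changing the structure by $h$ multiplies the $R$-orientation by a unit $u(h)$, and
\begin{equation}\label{unit}
u\colon H^3(M;A)\longrightarrow R^0(M)^\times
\end{equation}
is a natural homomorphism. For $h\in H^3(G;A)$, we write $[G]_h\in\pi_*R$ for the class of $G$ with its invariant string structure changed by $h$.

\begin{lemma}\label{string}
Let $H\subset G$ be a closed connected subgroup with $\pi_1(H)\otimes A=0$, and let $T$ be a maximal torus of $H$. For every $h\in H^3(G;A)$ there is a $\gamma\in I(T)\otimes A$ such that $[G]_h\in\cI_R(T,\gamma)$.
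\end{lemma}

\begin{proof}
Cohomology has coefficients in $A$, and pairs are formed with mapping cylinders. Since $\pi_2(H)=0$, the space $BH$ is $A$-locally $3$-connected. The relative Serre spectral sequence of $G\to H\backslash G\to BH$ then shows that
\[
H^4(BH,\mathrm{pt})\longrightarrow H^4(H\backslash G,G)
\]
is an isomorphism. Put $X=T\backslash G$. Pulling back along $X\to H\backslash G$, we see that the coboundary $\delta h\in H^4(X,G)$ is the image of a class $z\in H^4(BT,\mathrm{pt})$.

Let $\lambda_i$ be basis characters of $T$. The virtual bundle $(\lambda_i-1)(\lambda_j-1)$ is spin, and its class $p_1/2=-c_2$ equals $c_1(\lambda_i)c_1(\lambda_j)$. These products span $H^4(BT)$. Hence there is an $A$-linear combination $\gamma$ of these bundles with $(p_1/2)(\gamma)=\pm z$, for either choice of sign.

Since $\delta h$ maps to zero in $H^4(X)$, the bundle $-\gamma$ has a string structure over $X$. Its pullback to $G$ differs from the tautological structure by a class $h'\in H^3(G)$. Up to sign, $\delta h'$ is the relative characteristic class $(p_1/2)(\gamma)\in H^4(X,G)$. We choose the sign of $\gamma$ so that $\delta h'=\delta h$. Then $h-h'$ comes from $H^3(X)$, so after changing the string structure over $X$ we may assume that $h'=h$. Combining this structure with the framing of $X$ from the proof of Theorem \ref{main}, we get an $R$-orientation of $\nu_X-\gamma$ which induces the given orientation of $G$. Now apply Lemma \ref{geometric}.
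\end{proof}

\begin{proof}[Proof of Corollary \ref{stringcor}]
If $G$ is simply connected, it has a unique spin structure for each orientation. So the class of any string structure on $G$ is $\pm[G]_h$ for some $h\in H^3(G;\Z)$. Lemma \ref{string} with $A=\Z$ and $H=G$, together with Theorem \ref{strong}, shows that this class is zero when the rank is at least $r(8)$. There are only finitely many simply connected compact Lie groups of smaller rank.
\end{proof}

\section{Arbitrary framings and topological modular forms}\label{Tmf}

In this section we take $A=\Z_{(3)}$ and $R=M\mathrm{String}_{(3)}$. We need the following known results.
\begin{enumerate}
\item[(F1)] The unit $\bS\to\tmf$ factors through a map of ring spectra $M\mathrm{String}\to\tmf$ (Ando, Hopkins and Rezk \cite{AHR}).
\item[(F2)] For $j\geq0$, we have $\pi_{72j+10}\tmf_{(3)}\cong\Z/3$. Its nonzero elements $\pm\Delta^{3j}\beta$ have Adams--Novikov filtration exactly $2$ (see \cite{Bauer}, and \cite{Mathew} for the identification of the spectral sequence).
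\item[(F3)] For $t\geq0$, the elements $\beta_{9t+1}\in\pi^s_{144t+10}$ and $\beta_{9t+6/3}\in\pi^s_{144t+82}$ exist and have nonzero image in $\pi_*\tmf_{(3)}$ (Behrens and Pemmaraju \cite{BP}; Belmont and Shimomura \cite[Theorem 6.5]{BS}).
\end{enumerate}

We also need the following version of the filtration estimate of Knapp \cite{Knapp}.

\begin{lemma}\label{filtration}
If $T$ has rank $r$ and $\gamma\in I(T)\otimes\Z_{(3)}$, then the image of $\cI_R(T,\gamma)$ in $\pi_*\tmf_{(3)}$ lies in Adams--Novikov filtration at least $r$.
\end{lemma}

\begin{proof}
Choose subtori $1=T_{(0)}\subset T_{(1)}\subset\dots\subset T_{(r)}=T$ with $T_{(i)}$ of rank $i$. By (T2), $\tau^\gamma$ is the composite of maps
\[
\Sigma^iBT_{(i)}^\gamma\longrightarrow\Sigma^{i-1}BT_{(i-1)}^\gamma\qquad(1\leq i\leq r).
\]
The Thom spectra $BT_{(i)}^\gamma$ have only even-dimensional ($3$-local) cells. For reasons of parity, each of these maps becomes null after composing with the Hurewicz map into $MU\wedge\Sigma^{i-1}BT_{(i-1)}^\gamma$. So $\tau^\gamma$ lifts to $\overline{MU}^{\wedge r}\wedge\bS_{(3)}$, where $\overline{MU}$ is the fiber of $\bS\to MU$. Smashing with $\tmf$ gives the claim.
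\end{proof}

\begin{proof}[Proof of Theorem \ref{missing}]
The second assertion follows from the first and (F3). For the first, we may assume that $G$ is connected, since each component is diffeomorphic to the identity component. Two stable framings with the same orientation determine the same $3$-local spin structure. Their $3$-local string structures therefore differ by a class $h\in H^3(G;A)$. Let $G'$ be the commutator subgroup of $G$. We distinguish two cases.

\smallskip
{\bf Case 1: $G'$ has rank at least $5$.}
The Dynkin diagram of $G'$ is a forest with at least five vertices, so it has three pairwise non-adjacent vertices. The corresponding root subgroups commute. They generate a subgroup $H$ of rank $3$ which is a quotient of $SU(2)^3$ by a finite $2$-group, so that $\pi_1(H)\otimes A=0$. By Lemmas \ref{string} and \ref{filtration}, the image of $[G]_h$ in $\pi_{72j+10}\tmf_{(3)}$ has filtration at least $3$. By (F2), it is zero.

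\smallskip
{\bf Case 2: $G'$ has rank at most $4$.}
Then $\dim G'\leq52$, and so the torus $G/G'$ has dimension $n\geq82-52=30$. A maximal torus of $G$ maps onto $G/G'$ with connected kernel, so this map splits. Hence $G$ is diffeomorphic to $G'\times T^n$. Since the framing is arbitrary, we may assume that $G=G'\times T^n$. We show that $[G]_h=0$ already in $\pi_*R$.

We have $H^1(G';A)=0$, so
\[
H^3(G;A)=H^3(G';A)\oplus\operatorname{Hom}\left(H_1(T^n),H^2(G';A)\right)\oplus H^3(T^n;A).
\]
The group $H^2(G';A)=\operatorname{Ext}(\pi_1G',A)$ is finite and is generated by at most four elements. By the elementary divisor theorem, we can choose coordinates on $T^n$ so that the middle component of $h$ vanishes on all but the first four circles. Then $h$ is the sum of a class pulled back from $G'\times T^4$ and of classes pulled back along the maps
\[
G\longrightarrow T^3\longrightarrow S^3,
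\]
which project to three of the circles and then collapse to the top cell.

Let $\sigma_i\in R^1(G)$ be the suspension class of the $i$th circle. Since $2$ is invertible, $R^*(G)$ is an exterior algebra over $R^*(G')$ on $\sigma_1,\dots,\sigma_n$. By \eqref{unit},
\[
u(h)=u'\prod_{i_1<i_2<i_3}\left(1+c_{i_1i_2i_3}\,\sigma_{i_1}\sigma_{i_2}\sigma_{i_3}\right),
\]
where $u'$ is pulled back from $G'\times T^4$ and $c_{i_1i_2i_3}\in\pi_3R$. The class $[G]_h$ is the value of $u(h)$ on the fundamental class of the invariant framing.

Expand the product. A term which does not involve some $\sigma_i$ evaluates to a multiple of the class of the invariantly framed circle, and this class is zero at the prime $3$. A term which involves all of $\sigma_5,\dots,\sigma_n$ contains at least two factors from $\pi_3R$, because $n-4>3$. The group $\pi_3R\cong\Z/3$ is generated by an element of odd degree, whose square is zero. So all terms vanish, and $[G]_h=0$.
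\end{proof}

We close with two problems which our arguments leave open. The first is the conjecture of Becker and Schultz itself, that is, the uniformity in $k$ discussed in the introduction. The second is whether Theorem \ref{main} remains true for all stable framings. Corollary \ref{stringcor} shows that it does for simply connected groups when $k\leq8$.

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$, I}, Topology \textbf{2} (1963), 181--195.

\bibitem{AHR} M. Ando, M. J. Hopkins, and C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint (2010).

\bibitem{AGP} L. Astey, M. A. Guest, and G. Pastor, \emph{Lie groups as framed boundaries}, Osaka J. Math. \textbf{25} (1988), 891--907.

\bibitem{AtiyahSmith} M. F. Atiyah and L. Smith, \emph{Compact Lie groups and the stable homotopy of spheres}, Topology \textbf{13} (1974), 135--142.

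\bibitem{Bauer} T. Bauer, \emph{Computation of the homotopy of the spectrum tmf}, Geom. Topol. Monogr. \textbf{13} (2008), 11--40.

\bibitem{BeckerSchultz} J. C. Becker and R. E. Schultz, \emph{Fixed point indices and left invariant framings}, in: Geometric Applications of Homotopy Theory I, Lecture Notes in Math. \textbf{657}, Springer, 1978, 1--31.

\bibitem{BP} M. Behrens and S. Pemmaraju, \emph{On the existence of the self map $v_2^9$ on the Smith--Toda complex $V(1)$ at the prime $3$}, Contemp. Math. \textbf{346} (2004), 9--49.

\bibitem{BS} E. Belmont and K. Shimomura, \emph{Beta families arising from a $v_2^9$ self map on $S/(3,v_1^8)$}, arXiv:2109.01059.

\bibitem{DHS} E. S. Devinatz, M. J. Hopkins, and J. H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem{Gershenson} H. H. Gershenson, \emph{A problem in compact Lie groups and framed cobordism}, Pacific J. Math. \textbf{51} (1974), no. 1.

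\bibitem{Klein} J. R. Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem{Knapp} K. Knapp, \emph{Rank and Adams filtration of a Lie group}, Topology \textbf{17} (1978), 41--52.

\bibitem{LofflerSmith} P. L\"offler and L. Smith, \emph{Line bundles over framed manifolds}, Math. Z. \textbf{138} (1974), 35--52.

\bibitem{Mathew} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016), no. 2, 1--29.

\bibitem{Minami07} H. Minami, \emph{Remarks on framed bordism classes of classical Lie groups}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007), 461--470.

\bibitem{Minami16} H. Minami, \emph{On framed simple Lie groups}, J. Math. Soc. Japan \textbf{68} (2016), 1219--1229.

\bibitem{Minami22} H. Minami, \emph{A remark on a proof of $[G,L]=0$ for a Lie group $G$}, arXiv:2203.13189.

\bibitem{Ossa} E. Ossa, \emph{Lie groups as framed manifolds}, Topology \textbf{21} (1982), 315--323.

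\bibitem{Steer} B. Steer, \emph{Orbits and the homotopy class of a compactification of a classical map}, Topology \textbf{15} (1976), 383--393.

\bibitem{Wood} R. M. W. Wood, \emph{Framing the exceptional Lie group $G_2$}, Topology \textbf{15} (1976), 303--320.

\end{thebibliography}

\end{document}
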